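\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minroot}{minroot}
\DeclareMathOperator{\maxroot}{maxroot}
\newcommand{\AND}{\qquad\text{and}\qquad}

\begin{document}

\title{The exact constants in the Marcus--Spielman--Srivastava theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

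\begin{abstract}
We determine how large the least eigenvalue can be made when one chooses an outcome of a sum of independent positive semidefinite random matrices, assuming that the sum has mean $I$ and each summand has expected trace at most $\eps$.
The best dimension-free guarantee is $1-2\sqrt{\eps(1-\eps)}$ for $\eps\le 1/2$ and $0$ for $\eps\geq 1/2$.
In particular, the Marchenko--Pastur value $(1-\sqrt{\eps})^2$, which has been quoted as a consequence of the theorem of Marcus, Spielman and Srivastava, is incorrect for every $0<\eps<1$.
We then show that the known bounds on the largest eigenvalue for means of rank at most $r$ are optimal for every $r$ and every $\eps$.
As applications, we obtain the exact integrality gap, in terms of leverage, of minimum eigenvalue maximization under partition constraints, as well as optimal bounds for frame selectors and for stratified sampling.
\end{abstract}

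\section{Introduction}\label{sec:intro}

The solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS2} rests on one statement about sums of independent random matrices: if the summands are small and the sum has mean $I$, then some outcome has norm not much larger than $1$.
This statement has since become a standard tool in frame theory, sampling and optimization.
Many problems in these areas, however, concern the other end of the spectrum.
A frame is useful because of its lower frame bound, and an experimental design is judged by the least eigenvalue of its information matrix.
For the largest eigenvalue, the theorem gives exactly the value predicted by free probability, and it is tempting to assume the same of the smallest.
The goal of this paper is to show that this assumption is false, and to find the optimal constants at both ends.

\subsection{A brief introduction to the selection problem}\label{sec:problem}

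We begin by fixing the objects under discussion.
An {\em $\eps$-family} is a collection $X_1,\dots,X_m$ of independent random positive semidefinite $d\times d$ matrices, each taking finitely many values, such that
\begin{equation}\label{eq:family}
\sum_{i=1}^m \E X_i = I
\AND
\E \Tr X_i\le \eps\quad\text{for all } i .
\end{equation}
An {\em outcome} is a matrix that $X_1+\dots+X_m$ equals with positive probability.
The following was proved in \cite{MSS2} for matrices $X_i$ of rank one.
The rank assumption was removed by Cohen \cite{Cohen}, Br\"and\'en \cite{Branden} and Bownik \cite{BownikAW}.

\begin{theorem}\label{thm:MSS}
Every $\eps$-family has an outcome $M$ with $\lmax(M)\le(1+\sqrt{\eps})^2$.
\end{theorem}

The right side is the upper edge of the Marchenko--Pastur law with parameter $\eps$.
The question we study is the companion one:
\begin{quote}
What is the largest $c=c(\eps)$ such that every $\eps$-family, in every dimension, has an outcome $M$ with $\lmin(M)\ge c$?
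\end{quote}
There are two good reasons to expect the lower Marchenko--Pastur edge $(1-\sqrt\eps)^2$.
First, it is a valid bound when the $X_i$ are identically distributed of rank one, since the expected characteristic polynomial is then a Laguerre polynomial \cite{ICM}.
Second, it is positive exactly when $\eps<1$, and $\eps=1$ is the threshold for a rank one family to have an invertible outcome (see Section~\ref{sec:beyond}).

\subsection{Previous Work}\label{sec:previous}

The upper edge has been refined several times.
Bownik, Casazza, Marcus and Speegle \cite{BCMS}, who raise the general question of optimal bounds in this circle of problems, improved Theorem~\ref{thm:MSS} to $1+2\sqrt{\eps(1-\eps)}$ when $\eps<1/2$ and each $X_i$ takes two values of rank one.
Br\"and\'en \cite{Branden} gave bounds in terms of $r=\max_i\rank(\E X_i)$.
Xu, Xu and Zhu \cite{XXZ}, extending a paving theorem of Ravichandran and Leake \cite{RL}, sharpened these to $(\sqrt{1-\eps/(r-1)}+\sqrt\eps)^2$ for $\eps\le (r-1)^2/r$.
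We are not aware of a proof that any of these rank-dependent bounds is optimal at a given $\eps$.

Less is known about the lower edge.
If each $X_i$ takes two equally likely values of rank one, then $2I-M$ is an outcome whenever $M$ is, and so the result of \cite{BCMS} yields the lower bound $1-2\sqrt{\eps(1-\eps)}$.
This is the closest earlier result to ours, but the argument depends on the symmetry and does not apply to general families.
Two-sided bounds of the form $1\pm O(\sqrt\eps)$ are known for random multiples of fixed rank one matrices \cite{KLS} and for selectors from pairs \cite{BownikSel}, and polynomial time algorithms for Weaver's problem have recently been found \cite{EJ,Kathuria}.

Lastly, the Marchenko--Pastur prediction has entered the literature as a fact.
Brown, Laddha and Singh \cite[Theorem 5 and the discussion following it]{BLS} state, as a consequence of \cite{MSS2}, that the natural relaxation for maximizing the minimum eigenvalue under partition constraints has integrality gap at most $1/(1-\sqrt\eps)^2$, and they ask for an efficient rounding with a comparable guarantee.

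\subsection{New Results}\label{sec:new}

Our main result is a complete answer to the question in Section~\ref{sec:problem}.
We show that $c(\eps)=L(\eps)$, where
\begin{equation}\label{eq:L}
L(\eps)=
\begin{cases}
\left(\sqrt{1-\eps}-\sqrt{\eps}\right)^2=1-2\sqrt{\eps(1-\eps)} & \text{if } \eps\le 1/2,\\
0&\text{if } \eps\ge 1/2 .
\end{cases}
\end{equation}
Theorem~\ref{thm:lower} proves the guarantee, with no restriction on the ranks or the distributions of the $X_i$.
Theorem~\ref{thm:sharp} shows that it cannot be improved, even for real rank one matrices that take at most two values.
Since $L(\eps)<(1-\sqrt\eps)^2$ for all $0<\eps<1$, the bound stated in \cite{BLS} fails throughout that range.
The threshold for a dimension-free bound is $1/2$ rather than $1$, and above it every outcome can have a polynomially small eigenvalue (Theorem~\ref{thm:poly}).

The same examples settle the upper edge.
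For families with $\rank(\E X_i)\le r$, where $r\ge2$, the best dimension-free bound on $\lmax$ is
\begin{equation}\label{eq:U}
U_r(\eps)=
\begin{cases}
\left(\sqrt{1-\frac{\eps}{r-1}}+\sqrt{\eps}\right)^2 & \text{if } \eps\le (r-1)^2/r,\\
r&\text{if } \eps\ge (r-1)^2/r .
\end{cases}
\end{equation}
Here the bound itself is due to \cite{BCMS,RL,XXZ}, and only its optimality is new.
We include a short proof of the bound because it comes from the same lemma as the lower edge.

\subsection{Organization}

Section~\ref{sec:prelims} collects the facts about stable polynomials and interlacing that we need.
In Section~\ref{sec:barrier} we expand barrier functions over their poles, and use the expansion to track them under the operators $1+\partial$ and $1-\partial$.
Section~\ref{sec:roots} turns these estimates into the bounds $L$ and $U_r$.
In Section~\ref{sec:trees} we construct the families that match them.
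Section~\ref{sec:applications} contains the applications, and we close with some questions that remain open.

\section{Preliminaries}\label{sec:prelims}

Matrices are complex Hermitian unless we say otherwise, and $A\preceq B$ means that $B-A$ is positive semidefinite.
We write $e_i$ for a standard basis vector and $\partial_i$ for the derivative in the variable $y_i$.

\subsection{Real stable polynomials}\label{sec:stable}

A real polynomial $p(y_0,\dots,y_m)$ is {\em real stable} if it does not vanish when all of its variables lie in the open upper half-plane.
If $A_1,\dots,A_m\succeq0$, then
\begin{equation}\label{eq:p0}
p_0(y_0,y_1,\dots,y_m)=\det\Big[y_0I+\sum_{i=1}^m y_iA_i\Big]
\end{equation}
is real stable, since the matrix has positive definite imaginary part at any such point.
By Hurwitz's theorem, setting some variables of a real stable polynomial equal to real numbers gives a polynomial that is real stable or identically zero.

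Both of the operators $1\pm\partial_i$ preserve real stability.
To see this, fix a point with all coordinates in the upper half-plane.
There $\partial_ip/p$ is a sum of terms $1/(y_i-\zeta)$ with $\operatorname{Im}\zeta\le 0$.
It is therefore either $0$ or nonreal, and in neither case can it equal $\pm1$.

In two variables, real stable polynomials are determinants.
This is a consequence of the Helton--Vinnikov theorem \cite{HV,LPR}, which we use in the form given in \cite[Corollary 6.7]{BB}.

\begin{theorem}\label{thm:HV}
If $p(s,t)$ is real stable of degree $n$, then there are real symmetric $n\times n$ matrices $A,B,C$ with $A,B\succeq0$ such that $p(s,t)=\pm\det[sA+tB+C]$.
\end{theorem}

\subsection{Mixed characteristic polynomials}\label{sec:mixed}

The {\em mixed characteristic polynomial} of $A_1,\dots,A_m$ is
\[
\mu[A_1,\dots,A_m](x)=\prod_{i=1}^m(1-\partial_i)\,p_0\,\bigg|_{y_0=x,\ y_1=\dots=y_m=0},
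\]
with $p_0$ as in Equation~(\ref{eq:p0}).
It is monic of degree $d$ and affine in each $A_i$.
We need two facts about it \cite[Theorem 4.1 and Corollary 4.4]{MSS2}.

\begin{theorem}\label{thm:mixed}
If $A_1,\dots,A_m\succeq0$, then $\mu[A_1,\dots,A_m]$ is real rooted.
If $u_1,\dots,u_m$ are independent random vectors with finite support and $\E u_iu_i^*=A_i$, then
\[
\E\det\Big[xI-\sum_i u_iu_i^*\Big]=\mu[A_1,\dots,A_m](x).
\]
\end{theorem}

Replacing every variable by its negative gives the form that is suited to the lower edge:
\begin{equation}\label{eq:flip}
\prod_{i=1}^m(1+\partial_i)\,p_0\,\bigg|_{y_0=-x,\ y_1=\dots=y_m=0}=(-1)^d\mu[A_1,\dots,A_m](x).
\end{equation}

\subsection{Interlacing}\label{sec:interlacing}

The following lemma is the basis of the method of interlacing families \cite{MSS1,MSS2}.
The statement about largest roots can be found in \cite[Section 2]{Branden}, and the one about smallest roots follows from it by the substitution $x\mapsto-x$.

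\begin{lemma}\label{lem:convex}
Let $f_1,\dots,f_n$ be monic polynomials of the same degree, all of whose convex combinations are real rooted, and let $f$ be one such combination.
Then $\maxroot f_j\le\maxroot f$ for some $j$, and $\minroot f_k\ge\minroot f$ for some $k$.
\end{lemma}

This reduces both edges to questions about a single polynomial.
For summands of higher rank the reduction is due to Cohen \cite{Cohen} and Br\"and\'en \cite{Branden}; we give a direct proof.

\begin{lemma}\label{lem:outcome}
Let $X_1,\dots,X_m$ be independent positive semidefinite random matrices, each taking finitely many values, and let $\mu=\mu[\E X_1,\dots,\E X_m]$.
Then there are outcomes $M$ and $M'$ with
\[
\lmin(M)\ge\minroot\mu \AND \lmax(M')\le\maxroot\mu .
\]
\end{lemma}
\begin{proof}
We prove the first claim; the second is the same with the inequalities reversed.
The mixed characteristic polynomial is affine in each argument and real rooted on positive semidefinite arguments.
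Hence Lemma~\ref{lem:convex} lets us replace $\E X_1,\dots,\E X_m$, one at a time, by values $B_1,\dots,B_m$ of $X_1,\dots,X_m$ so that
\begin{equation}\label{eq:descend}
\minroot\mu[B_1,\dots,B_m]\ge\minroot\mu .
\end{equation}
Let $M=\sum_iB_i$.
If every $B_i$ has rank at most one, then $\mu[B_1,\dots,B_m]$ is the characteristic polynomial of $M$ by Theorem~\ref{thm:mixed}, and we are done.

In general, let $\xi$ be a unit eigenvector of $M$ for $\lmin(M)$.
Put $w_i=B_i\xi/\sqrt{\xi^*B_i\xi}$, or $w_i=0$ if $B_i\xi=0$.
The matrix $B_i-w_iw_i^*$ is positive semidefinite by Cauchy--Schwarz, and it annihilates $\xi$.
It can therefore be written as $\sum_kw_{ik}w_{ik}^*$ with every $w_{ik}\perp\xi$.
Let $u_i=w_i+\sum_k\pm w_{ik}$, with independent uniform signs.
Then $\E u_iu_i^*=B_i$, and $|\xi^*u_i|^2=\xi^*B_i\xi$ for every choice of signs.
By the rank one case, there is a choice of signs for which
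\[
\minroot\mu[B_1,\dots,B_m]\le\lmin\Big(\sum_iu_iu_i^*\Big)\le\sum_i|\xi^*u_i|^2=\lmin(M).
\]
Combining this with Equation~(\ref{eq:descend}) proves the claim.
\end{proof}

\section{Barrier functions}\label{sec:barrier}

We will locate roots using the barrier method of Batson, Spielman and Srivastava \cite{BSS}, in the multivariate form introduced in \cite{MSS2}.

\begin{definition}
A real point $y$ is {\em above the roots} of $p$ if $p(y+v)>0$ for every vector $v$ with nonnegative coordinates.
The {\em barrier function} of $p$ in direction $j$ is $\Phi^p_j=\partial_jp/p$.
\end{definition}

Along a coordinate line, all of the barrier functions have their poles in the same places.
The next lemma records this.
Its use of Theorem~\ref{thm:HV} follows \cite{MSS2} and \cite{BCMS}.

\begin{lemma}\label{lem:poles}
Let $y$ be above the roots of a real stable polynomial $p$, and fix $i$.
There are numbers $\lambda_1,\dots,\lambda_n>0$, with $n$ at most the degree of $p$ in $y_i$, such that
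\begin{equation}\label{eq:own}
p(y+se_i)=p(y)\prod_{k=1}^n(1+s\lambda_k)
\AND
\Phi^p_i(y+se_i)=\sum_{k=1}^n\frac{\lambda_k}{1+s\lambda_k}.
\end{equation}
Furthermore, for every $j$ there are numbers $c_0,\dots,c_n\ge0$ such that
\begin{equation}\label{eq:other}
\Phi_j^p(y+se_i)=c_0+\sum_{k=1}^n\frac{c_k}{1+s\lambda_k}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $s\mapsto p(y+se_i)$ is real rooted and positive for $s\ge0$.
This gives Equation~(\ref{eq:own}), and also Equation~(\ref{eq:other}) in the case $j=i$.

For $j\ne i$, we may assume that $p(y+se_i+te_j)$ is not constant, and write it as $\pm\det[sA+tB+C]$ using Theorem~\ref{thm:HV}.
Since the degree equals the size of the matrices, $A$ and $B$ have no common null vector, and so $A+B\succ0$.
The matrix $s(A+B)+C$ is then positive definite for large $s$.
It is invertible for all $s\ge0$, because $y$ is above the roots, and hence $C\succ0$.
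Multiplying on both sides by $C^{-1/2}$, we get
\[
p(y+se_i+te_j)=p(y)\det[I+s\hat A+t\hat B]
\]
with $\hat A,\hat B\succeq0$.
The $\lambda_k$ are the nonzero eigenvalues of $\hat A$, and
\[
\Phi^p_j(y+se_i)=\Tr\big[(I+s\hat A)^{-1}\hat B\big].
\]
Evaluating the trace in an eigenbasis of $\hat A$ gives Equation~(\ref{eq:other}).
\end{proof}

In particular, above the roots every barrier function is nonnegative and is nonincreasing in every coordinate.
We will combine this with the identity
\begin{equation}\label{eq:update}
\Phi_j^{(1\pm\partial_i)p}=\Phi_j^p\pm\frac{\partial_i\Phi^p_j}{1\pm\Phi_i^p},
\end{equation}
which follows from $(1\pm\partial_i)p=p\,(1\pm\Phi^p_i)$ and $\partial_j\Phi^p_i=\partial_i\Phi^p_j$.

\subsection{The operator $1+\partial$}

By Equation~(\ref{eq:update}), applying $1+\partial_i$ lowers every barrier function.
We will spend this gain by moving the point {\em towards} the roots.

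\begin{lemma}\label{lem:down}
Let $0<z<1$ and
\[
\varphi=z+\frac{z}{1-z}.
\]
Let $y$ be above the roots of a real stable polynomial $p$, and suppose that $\Phi^p_i(y)\le1/\varphi$.
Then $w=y-ze_i$ is above the roots of $q=(1+\partial_i)p$, and $\Phi_j^q(w)\le\Phi_j^p(y)$ for all $j$.
\end{lemma}
\begin{proof}
Let $v$ have nonnegative coordinates.
By monotonicity, $\Phi_i^p(y+v)\le1/\varphi<1/z$.
The numbers $\lambda_k$ attached to the point $y+v$ by Lemma~\ref{lem:poles} sum to $\Phi^p_i(y+v)$, and so each is less than $1/z$.
Hence
\[
p(w+v)=p(y+v)\prod_k(1-z\lambda_k)>0 .
\]
Thus $w$ is above the roots of $p$.
Since $q=p\,(1+\Phi_i^p)$ and $\Phi_i^p\ge0$ above the roots of $p$, it is above the roots of $q$ as well.

Now let $\lambda_k$ and $c_k$ be the numbers attached to $y$.
Since $\sum_k\lambda_k\le1/\varphi$, we have
\begin{equation}\label{eq:loss}
\Phi_i^p(w)=\sum_k\frac{\lambda_k}{1-z\lambda_k}\le\frac{1/\varphi}{1-z/\varphi}=\frac1{\varphi-z}=\frac1z-1 .
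\end{equation}
That is, $1/(1+\Phi_i^p(w))\ge z$.
Substituting Equation~(\ref{eq:other}) at $s=-z$ into Equation~(\ref{eq:update}) gives
\begin{align*}
\Phi^q_j(w)
&\le c_0+\sum_kc_k\left(\frac1{1-z\lambda_k}-\frac{z\lambda_k}{(1-z\lambda_k)^2}\right)\\
&=c_0+\sum_kc_k\left(1-\frac{z^2\lambda_k^2}{(1-z\lambda_k)^2}\right)
\le c_0+\sum_kc_k=\Phi^p_j(y),
\end{align*}
as required.
\end{proof}

\subsection{The operator $1-\partial$}

Here the barrier functions increase, and we compensate by moving away from the roots.
The expansion lets us treat each pole separately, which is where a bound on the degree helps.

\begin{lemma}\label{lem:up}
Let $r\ge2$ be an integer, let $1<z<r$, and let
\[
\varphi=\frac{z}{z-1}-\frac{z}{r-1}>0 .
\]
Let $y$ be above the roots of a real stable polynomial $p$ of degree at most $r$ in $y_i$, and suppose that $\Phi^p_i(y)\le1/\varphi$.
Then $w=y+ze_i$ is above the roots of $q=(1-\partial_i)p$, and $\Phi_j^q(w)\le\Phi_j^p(y)$ for all $j$.
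\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ and $c_0,\dots,c_n$ be the numbers attached to $y$, so that $n\le r$.
The function $\lambda\mapsto\lambda/(1+z\lambda)$ is increasing and concave on $[0,\infty)$ and vanishes at $0$.
For each $k$, Jensen's inequality applied to the remaining (at most $r-1$) terms gives
\[
\sum_{l\ne k}\frac{\lambda_l}{1+z\lambda_l}\le\frac{1}{\varphi+z/(r-1)}=1-\frac1z .
\]
Consequently
\begin{equation}\label{eq:perpole}
1-\Phi_i^p(w)\ge\frac1z-\frac{\lambda_k}{1+z\lambda_k}=\frac{1}{z(1+z\lambda_k)}
\qquad\text{for every } k.
\end{equation}
In particular $\Phi_i^p(w)<1$ (this is trivial if $n=0$).
By monotonicity the same holds at every point $w+v$ with $v\ge0$, and so $w$ is above the roots of $q$.
Finally, Equations~(\ref{eq:other}), (\ref{eq:update}) and (\ref{eq:perpole}) give
\[
\Phi_j^q(w)\le c_0+\sum_kc_k\left(\frac{1}{1+z\lambda_k}+\frac{z\lambda_k}{1+z\lambda_k}\right)=\Phi_j^p(y).
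\qedhere
\]
\end{proof}

\section{Bounding the roots}\label{sec:roots}

Throughout this section, $X_1,\dots,X_m$ is an $\eps$-family, $A_i=\E X_i$, $\mu=\mu[A_1,\dots,A_m]$, and $p_0$ is the polynomial in Equation~(\ref{eq:p0}).
Because $\sum_iA_i=I$, any point $(t,\theta,\dots,\theta)$ with $t+\theta>0$ is above the roots of $p_0$, and
\begin{equation}\label{eq:start}
\Phi_i^{p_0}(t,\theta,\dots,\theta)=\frac{\Tr A_i}{t+\theta}\le\frac{\eps}{t+\theta}
\qquad\text{for } 1\le i\le m .
\end{equation}

\subsection{The lower edge}

\begin{theorem}\label{thm:lower}
Every $\eps$-family has an outcome $M$ with $\lmin(M)\ge L(\eps)$.
Furthermore, if $\eps<1/2$, then every root of $\mu$ is larger than $L(\eps)$.
\end{theorem}
\begin{proof}
There is nothing to prove when $\eps\ge1/2$, so assume $\eps<1/2$.
Then
\[
z=1-\sqrt{\frac{\eps}{1-\eps}}
\]
lies in $(0,1)$.
Let $\varphi$ be as in Lemma~\ref{lem:down}, and let
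\[
c=z-\eps\varphi=(1-\eps)z-\frac{\eps z}{1-z}=1-2\sqrt{\eps(1-\eps)}=L(\eps).
\]
For $0\le k\le m$, define
\[
p_k=\prod_{i=1}^k(1+\partial_i)\,p_0
\AND
y^{(k)}=(-c,\underbrace{0,\dots,0}_{k},\underbrace{z,\dots,z}_{m-k}).
\]
Each $p_k$ is real stable.
We claim that $y^{(k)}$ is above the roots of $p_k$ and that $\Phi_j^{p_k}(y^{(k)})\le1/\varphi$ for $1\le j\le m$.
For $k=0$ this is Equation~(\ref{eq:start}), since $z-c=\eps\varphi>0$.
The step from $k-1$ to $k$ is Lemma~\ref{lem:down} with $i=k$.

Hence $p_m(-x,0,\dots,0)>0$ for all $x\le c$.
By Equation~(\ref{eq:flip}), $\mu$ has no root in $(-\infty,c]$, and Lemma~\ref{lem:outcome} provides the outcome.
\end{proof}

\begin{remark}\label{rem:loss}
The departure from the Marchenko--Pastur edge occurs in Equation~(\ref{eq:loss}).
The hypothesis controls $\Phi_i^p$ at $y$, but we need it at $w$, where it is larger.
If it were no larger, we could take $\varphi=z/(1-z)$, and the maximum of $z-\eps\varphi$ would be $(1-\sqrt\eps)^2$.
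The estimates in Lemma~\ref{lem:down} are nearly tight when one pole accounts for almost all of $\Phi_i^p$ while $\Phi_j^p$ is coupled to a different, distant pole.
This suggests looking at matrices $A_i$ with one large and one very small eigenvalue, as we do in Section~\ref{sec:trees}.
\end{remark}

\subsection{The upper edge}

The next theorem is the bound of \cite{XXZ} (see also \cite{BCMS,RL}).

\begin{theorem}\label{thm:upper}
Let $r\ge2$.
Every $\eps$-family with $\rank(\E X_i)\le r$ for all $i$ has an outcome $M$ with $\lmax(M)\le U_r(\eps)$.
\end{theorem}
\begin{proof}
First suppose that $\eps<(r-1)^2/r$.
Let $\beta=1-\eps/(r-1)$ and $z=1+\sqrt{\eps/\beta}$.
The assumption on $\eps$ is equivalent to $\eps<(r-1)^2\beta$, and so $1<z<r$.
With $\varphi$ as in Lemma~\ref{lem:up}, let
\[
t=z+\eps\varphi=\beta z+\frac{\eps z}{z-1}=(\sqrt\beta+\sqrt\eps)^2=U_r(\eps).
\]
By Equation~(\ref{eq:start}), the point $(t,-z,\dots,-z)$ is above the roots of $p_0$, with $\Phi_j^{p_0}\le1/\varphi$ for $1\le j\le m$.
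The degree of $p_0$ in $y_i$ is at most $\rank A_i\le r$, and differentiation does not increase it.
Applying Lemma~\ref{lem:up} for $i=1,\dots,m$ shows that $(t,0,\dots,0)$ is above the roots of $\prod_i(1-\partial_i)p_0$.
So $\maxroot\mu<t$, and we conclude by Lemma~\ref{lem:outcome}.

For the remaining $\eps$, let $A_i^+$ be the pseudoinverse of $A_i$.
Every value $B$ of $X_i$ has its range inside that of $A_i$, and therefore satisfies $B\preceq\Tr[A_i^+B]\,A_i$.
Since $\E\Tr[A_i^+X_i]=\rank A_i\le r$, some value satisfies $B_i\preceq rA_i$.
Then $\sum_iB_i\preceq rI$.
\end{proof}

\section{Extremal families}\label{sec:trees}

To show that the bounds are optimal, we need families in which {\em every} outcome is bad.
We will arrange for all outcomes to have the same spectrum.
The mechanism is the familiar one that makes all signings of a tree equivalent.

\subsection{Construction}\label{sec:construction}

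Fix integers $r>s\ge1$ and $K,h\ge2$, and a real number $0<a<1$.
Put $b=(1-a)/K$ and $\omega=e^{2\pi i/r}$, and let $\eps\ge sa+b$.
Consider the rooted tree of depth $h$ in which every vertex other than a leaf has $Ks$ children, and divide the children of each vertex into $K$ groups of size $s$.
Our matrices are indexed by the vertices of this tree.

For a group $g=(c_1,\dots,c_s)$ with parent $v$, define the random vector
\begin{equation}\label{eq:vector}
u_g=\sqrt b\,e_v+\sqrt a\sum_{j=1}^s\omega^{jk_g}e_{c_j},
\end{equation}
where the $k_g$ are independent and uniform on $\{0,\dots,r-1\}$.
Then $\|u_g\|^2=sa+b\le\eps$.
Because $0,1,\dots,s$ are distinct modulo $r$, the cross terms average to zero, and
\[
\E u_gu_g^*=b\,e_ve_v^*+a\sum_{j=1}^se_{c_j}e_{c_j}^* .
\]
Summed over all groups, these give a diagonal matrix.
Its entry is $a+Kb=1$ at an interior vertex, $1-a$ at the root, and $a$ at a leaf.

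To make up the difference, we add deterministic {\em filler} vectors, each of squared norm at most $\eps$.
We use multiples of the root coordinate with total squared norm $a$, and multiples of each leaf coordinate with total squared norm $1-a$.
The matrices $uu^*$, for $u$ ranging over the $u_g$ and the fillers, now form an $\eps$-family, which we call the {\em tree family}.
Each member takes at most $r$ equally likely values, and its mean has rank at most $s+1$.
When $r=2$, all of the vectors are real.

\subsection{The spectrum of an outcome}

Let $M_0$ be the outcome in which every $k_g$ is $0$.

\begin{lemma}\label{lem:gauge}
Every outcome of the tree family has the form $DM_0D^*$ for a diagonal unitary matrix $D$.
\end{lemma}
\begin{proof}
Given the $k_g$, define the diagonal entries $\theta_v$ of $D$ from the root down.
At the root, set $\theta=1$.
For a group $g=(c_1,\dots,c_s)$ with parent $v$, set $\theta_{c_j}=\theta_v\,\omega^{jk_g}$.
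This is consistent because each vertex other than the root lies in exactly one group.
Then $D$ maps the value of $u_g$ at $k_g=0$ to $\theta_v$ times the given value of $u_g$.
It also multiplies each filler by a number of modulus one.
\end{proof}

We test $M_0$ on vectors that are constant on each level.
Given real numbers $\xi_0,\dots,\xi_h$, let $x$ take the value $\xi_k/(Ks)^{k/2}$ at every vertex of depth $k$.
There are $(Ks)^k$ such vertices, so $\|x\|^2=\sum_k\xi_k^2$.
There are $K(Ks)^{k-1}$ groups at depth $k$, and for each of them
\[
u_g^*x=\frac{\sqrt b\,\xi_{k-1}+\sqrt{sa/K}\,\xi_k}{(Ks)^{(k-1)/2}}
\]
when $k_g=0$.
Since $Kb=1-a$, we obtain
\begin{equation}\label{eq:form}
x^*M_0x=a\xi_0^2+\sum_{k=1}^h\left(\sqrt{1-a}\,\xi_{k-1}+\sqrt{sa}\,\xi_k\right)^2+(1-a)\xi_h^2,
\end{equation}
where the first and last terms come from the fillers.

\begin{lemma}\label{lem:spectrum}
Every outcome $M$ of the tree family satisfies
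\begin{align*}
\lmin(M)&\le 1-a+sa-2\sqrt{sa(1-a)}\,\cos(\pi/h),\\
\lmax(M)&\ge 1-a+sa+2\sqrt{sa(1-a)}\,\cos(\pi/h).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gauge}, it suffices to consider $M_0$.
Take $\xi_k=(\pm1)^k\sin(\pi k/h)$.
Then $\xi_0=\xi_h=0$ and
\[
\sum_{k=1}^h\xi_{k-1}\xi_k=\pm\cos(\pi/h)\sum_{k=0}^h\xi_k^2 .
\]
By Equation~(\ref{eq:form}), the two Rayleigh quotients are the two expressions in the statement.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\eps,\eta>0$ and $r\ge2$.
\begin{enumerate}
\item There is an $\eps$-family all of whose outcomes satisfy $\lmin(M)\le L(\eps)+\eta$.
\item There is an $\eps$-family with $\rank(\E X_i)\le r$ all of whose outcomes satisfy $\lmax(M)\ge U_r(\eps)-\eta$.
\end{enumerate}
In both cases we can take $X_i=u_iu_i^*$, where $u_i$ is either deterministic or uniform on $r$ vectors of equal length, and $\|u_i\|^2\le\eps$ always.
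For $r=2$ the vectors are real.
\end{theorem}
\begin{proof}
For {\em 1.}, let $s=1$ and $a_0=\min\{\eps,1/2\}$.
For {\em 2.}, let $s=r-1$ and $a_0=\min\{\eps/s,\,s/r\}$.
In either case $0<a_0<1$ and $sa_0\le\eps$.
So for any $0<a<a_0$, the condition $sa+b\le\eps$ holds once $K$ is large, and the tree family is an $\eps$-family.

Now let $a\to a_0$ and $h\to\infty$ in Lemma~\ref{lem:spectrum}.
In the first case, the bound on $\lmin$ tends to $1-2\sqrt{a_0(1-a_0)}=L(\eps)$.
In the second, the bound on $\lmax$ tends to $(\sqrt{1-a_0}+\sqrt{sa_0})^2=U_r(\eps)$.
\end{proof}

Theorems~\ref{thm:lower}, \ref{thm:upper} and \ref{thm:sharp} together prove the claims of Section~\ref{sec:new}.
Letting $r\to\infty$ also shows that Theorem~\ref{thm:MSS} is optimal for each $\eps$.
Moreover, by Theorem~\ref{thm:mixed} and Lemma~\ref{lem:gauge}, the mixed characteristic polynomial of a tree family is the characteristic polynomial of $M_0$.
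Hence for $\eps<1/2$, the number $L(\eps)$ is the exact infimum of the roots of mixed characteristic polynomials of $\eps$-families.

\begin{example}
Take $s=1$, $r=K=2$ and $a=1/2$, so that $b=1/4$ and we may use $\eps=3/4$.
The tree is binary, and each vertex $c$ with parent $v$ carries the random vector
\[
\tfrac12\,e_v\pm\tfrac1{\sqrt2}\,e_c .
\]
Every outcome has $\lmin\le1-\cos(\pi/h)$.
For $h=17$ this is less than $0.0171$, whereas $(1-\sqrt{3/4})^2>0.0179$.
\end{example}

\subsection{Beyond the threshold}\label{sec:beyond}

The failure at $\eps=1/2$ is not a matter of rank.
Suppose that $X_i=u_iu_i^*$ is an $\eps$-family with $\eps\le1$.
For $J\subseteq\{1,\dots,m\}$, let $V_J$ be the span of all values of the $u_i$ with $i\in J$, and let $P$ be the projection onto $V_J^\perp$.
Then
\[
d-\dim V_J=\Tr P=\sum_{i\notin J}\Tr[P\,\E X_i]\le m-|J| .
\]
By Rado's theorem \cite{Rado}, the largest rank of an outcome is $\min_J(\dim V_J+m-|J|)$, and so some outcome is invertible.
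For $\eps>1$ this can fail, for instance if $m<d$.

In the range $1/2<\eps\le1$, then, invertible outcomes always exist.
The next theorem shows that all of them can be badly conditioned.

\begin{theorem}\label{thm:poly}
For every $\eps>1/2$ there is a $\kappa>0$ with the following property.
For infinitely many $d$, there is an $\eps$-family of real rank one $d\times d$ matrices all of whose outcomes satisfy $\lmin(M)\le(d/2)^{-\kappa}$.
\end{theorem}
\begin{proof}
Let $s=1$ and $r=2$.
Choose $1/2<a<\min\{\eps,1\}$, and then $K\ge2$ with $a+1/K\le\eps$.
Take the tree family of depth $h$ and delete the fillers at the root $o$.
The sum of the means is now $W=I-a\,e_oe_o^*$, so we multiply every vector by $W^{-1/2}$.
This changes only the vectors whose parent is the root, and their squared norm becomes $a+b/(1-a)=a+1/K\le\eps$.
The result is an $\eps$-family.

Let $M_0'=M_0-a\,e_oe_o^*$.
Since $W$ is diagonal, Lemma~\ref{lem:gauge} shows that every outcome is unitarily equivalent to $W^{-1/2}M_0'W^{-1/2}$.
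Take $\xi_k=(-\sqrt{(1-a)/a}\,)^k$.
Every square in the sum in Equation~(\ref{eq:form}) vanishes, and so
\[
\lmin(M)\le\frac{x^*M_0'x}{x^*Wx}\le\frac{(1-a)\xi_h^2}{(1-a)\xi_0^2}=\left(\frac{1-a}{a}\right)^h .
\]
As $d\le2K^h$, the claim holds with $\kappa=\ln\frac{a}{1-a}\big/\ln K$.
\end{proof}

\section{Applications}\label{sec:applications}

We now translate the results into three settings in which one must pick a single object from each of several prescribed sets.
In each of them the resulting constant is best possible.

\subsection{Selectors}

Given a partition of an index set into blocks, a {\em selector} is a set containing exactly one index from each block.
Selector forms of Weaver's conjecture have been studied by Bownik \cite{BownikSel}.

\begin{corollary}\label{cor:selector}
Let $T_1,\dots,T_n\succeq0$ satisfy $\sum_jT_j=I$ and $\Tr T_j\le\delta$, and partition the indices into blocks of size $r\ge2$.
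Then there is a selector $S$ with
\[
\sum_{j\in S}T_j\succeq\frac{L(r\delta)}{r}\,I .
\]
If the $T_j$ have rank one, there is also a selector $S'$ with $\sum_{j\in S'}T_j\preceq\frac{U_r(r\delta)}{r}I$.
Both constants are optimal for all $r$ and $\delta$, even for complex matrices of rank one.
\end{corollary}
\begin{proof}
Let $X_i$ be uniform on the matrices $rT_j$ with $j$ in the $i$th block.
This is an $r\delta$-family, so Theorems~\ref{thm:lower} and \ref{thm:upper} apply.
For optimality, take the families of Theorem~\ref{thm:sharp} with $\eps=r\delta$.
Form one block from the $r$ values of each $X_i/r$, listing a deterministic matrix $r$ times.
\end{proof}

In particular, consider Parseval frames whose vectors have squared norm at most $\delta$, divided into blocks of size $r$.
A selector with a dimension-free lower frame bound is guaranteed if and only if $r\delta<1/2$.

\subsection{Experimental design}

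Let $v_1,\dots,v_n\in\R^d$, and let $P_1,\dots,P_m$ be a partition of the indices.
The problem of $E$-optimal design under partition constraints asks for a selector $S$ that maximizes $\lmin(\sum_{j\in S}v_jv_j^T)$.
Its natural convex relaxation maximizes $\lmin(W(x))$, where
\[
W(x)=\sum_jx_jv_jv_j^T,
\]
over all $x\ge0$ with $\sum_{j\in P_i}x_j=1$ for each $i$.
The {\em integrality gap} is the ratio of the relaxed optimum to the true one.
When $W(x)$ is invertible, define the {\em leverage} of the part $P_i$ to be $\sum_{j\in P_i}x_j\,v_j^TW(x)^{-1}v_j$.

\begin{corollary}\label{cor:design}
Consider all instances that have an optimal fractional solution $x$ for which $W(x)$ is invertible and every part has leverage at most $\eps$.
The supremum of their integrality gaps is $1/L(\eps)$ if $\eps<1/2$, and is infinite if $\eps\ge1/2$.
The supremum is unchanged if we also require that $W(x)=I$, that $\|v_j\|^2\le\eps$ for all $j$, and that each part has at most two elements.
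\end{corollary}
\begin{proof}
Let $u_i$ equal $W(x)^{-1/2}v_j$ with probability $x_j$, for $j\in P_i$.
The matrices $u_iu_i^T$ form an $\eps$-family.
By Theorem~\ref{thm:lower}, some selector $S$ satisfies $\sum_{j\in S}v_jv_j^T\succeq L(\eps)\,W(x)$.

Conversely, take the family in the first part of Theorem~\ref{thm:sharp} with $r=2$, and let $P_i$ consist of the values of $u_i$.
The uniform choice of $x$ gives $W(x)=I$.
Since the vectors within a part have equal length, $\Tr W(x)=d$ for every feasible $x$, and so this choice is optimal.
The relaxed optimum is therefore $1$, while the true optimum is at most $L(\eps)+\eta$.
\end{proof}

This replaces the value $1/(1-\sqrt\eps)^2$ stated in \cite{BLS}, and it identifies the best guarantee that any rounding procedure can have in terms of leverage.

\subsection{Stratified sampling}

To finish, we consider recovering a function from one sample in each cell of a given partition.

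\begin{corollary}\label{cor:sampling}
Let $f_1,\dots,f_d$ be orthonormal functions on a measure space $(\Omega,\nu)$.
Let $\Omega_1,\dots,\Omega_m$ be a partition of $\Omega$ into sets of finite positive measure such that $\int_{\Omega_i}\sum_k|f_k|^2\,d\nu\le\eps$ for all $i$.
Then there are points $t_i\in\Omega_i$ such that
\[
\sum_{i=1}^m\nu(\Omega_i)\,|f(t_i)|^2\ge L(\eps)\int_\Omega|f|^2\,d\nu
\]
for every $f$ in the span of the $f_k$.
The constant $L(\eps)$ is optimal.
\end{corollary}
\begin{proof}
Let $F(t)$ be the column vector with entries $f_k(t)$, and let $A_i=\int_{\Omega_i}FF^*\,d\nu$.
Then $\sum_iA_i=I$ and $\Tr A_i\le\eps$.
In finite dimensions, the mean of an integrable function lies in the convex hull of its values.
Hence $A_i$ is a finite convex combination of matrices $\nu(\Omega_i)F(t)F(t)^*$ with $t\in\Omega_i$.
These combinations define an $\eps$-family, and Theorem~\ref{thm:lower} gives the points.

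For optimality, take the family in the first part of Theorem~\ref{thm:sharp}.
Let $\Omega_i$ be the probability space on which $u_i$ is defined, and let $F=u_i$ on $\Omega_i$.
\end{proof}

For example, suppose that $\nu$ is a probability measure and $\sum_k|f_k|^2$ is constant, as it is for any $d$ characters of a compact abelian group.
Then any partition into $m>2d$ cells of equal measure admits such points, with lower bound $1-2\sqrt{d(m-d)}/m$.

\section{Conclusions}

We have found the best dimension-free bounds on the extreme eigenvalues of an outcome, under the hypotheses of the Marcus--Spielman--Srivastava theorem.
The two edges behave differently.
At the upper edge, the Marchenko--Pastur value is approached as the ranks of the means grow, and a bound on the ranks improves it.
At the lower edge, means of rank two are already the worst case, and they are worse than the Marchenko--Pastur law predicts.

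\subsection{Further Research}

Several questions remain.
Our proofs are existential, so they do not provide the efficient rounding asked for in \cite{BLS}.
It would be interesting to know whether the methods of \cite{EJ,Kathuria} can reach the constant $L(\eps)$.
The outcomes in Theorems~\ref{thm:lower} and \ref{thm:upper} may also be different, and we do not know whether a single outcome can always satisfy both bounds.

Our examples rely on prescribed blocks.
They therefore do not determine the optimal constants for partitions of a frame, where each vector can be assigned freely.

Lastly, one can ask what happens when the means are required to be small in operator norm as well as in trace.
Suppose that $\|\E X_i\|\le\eps/s$ for an integer $s\geq 1$.
Applying Lemma~\ref{lem:spectrum} with $a\to\eps/s$ (and with sufficiently small fillers) shows that no guarantee can exceed $(\sqrt{1-\eps/s}-\sqrt\eps)^2$ when $\eps\le s/(s+1)$.
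This expression equals $L(\eps)$ at $s=1$ and tends to $(1-\sqrt\eps)^2$ as $s\to\infty$.
We do not know whether it is the correct answer for $s\ge2$.

\end{document}
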